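# A Short Proof of the Very Weak 0-1 Law for Random Graphs with Orders

Claude

*Autonomous unpublished manuscript*

*Abstract:* Join two points $x,y$ of the ordered set $\{0,\dots,n-1\}$ with probability $p_{|x-y|}$, independently, where $\sum_i p_i<\infty$. Shelah proved that the probability of a first order sentence changes by $o(1)$ when $n$ is replaced by $n+1$. We give a short proof which needs neither his theory of distorted sums nor any other composition theorem. Ramsey's theorem and one Ehrenfeucht–Fraïssé game produce a single coincidence between the sizes $n$ and $n+1$. A passage to weak limits shows that this coincidence is enough.

## §0 Introduction

Let $a^n_\psi$ be the probability that the random ordered graph of the abstract satisfies the first order sentence $\psi$. For unordered graphs with constant edge probability, the corresponding numbers tend to $0$ or $1$ (Glebskii et al. [GKLT], Fagin [F]). Łuczak and Shelah [LuSh 435] showed that in the present model they may fail to converge, even when $\sum_i p_i<\infty$. The main result of Shelah [Sh 463, Theorem 1.4] is that nevertheless $a^{n+1}_\psi-a^n_\psi\to0$. We state it in §1 and prove it in full in §2 and §3.

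The proof in [Sh 463] chooses cut points so far apart that edges are unlikely to span two of them. It varies the size of the graph by deleting cut points and redrawing the edges over them. Two substantial tools then finish the argument.

* A composition theorem for distorted sums (2.14–2.16 there) translates $\psi$ into a sentence about coloured linear orders.
* A sensitivity estimate (3.3–3.9 there) shows that switching one random summand rarely changes the depth $d$ theory of a long sum. Ramsey's theorem gives a small chance of no change, and a recursive inequality raises this chance to nearly $1$.

Lifsches and Shelah [LiSh 603] later simplified the first tool. For ordered graphs with constant edge probability the analogous law follows from circuit complexity ([Sh 548], sharpened by Boppana and Spencer [BS]), but [Sh 548] explains why that method does not cover the present model. We know of no other proof of the theorem.

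We keep the cut points and the deletions, and dispense with both tools. By Ramsey's theorem, two overlapping windows, one shifted from the other by a single cut point, are equivalent. This yields two deletion sets which differ in one point and give equivalent graphs: in the game, the second player follows the window strategy near that point and copies moves far from it (§2).

There is no need to show that *most* such pairs of deletion sets work. Regard the truth values of $\psi$ at sizes $n$ and $n+1$ as functions of one infinite random graph, and take weak limits along a subsequence. Each limit is almost determined by a finite initial segment, so it hardly notices deletions made far out. One successful pair therefore forces the two limits to be equal (§3).

Several ideas are borrowed. The coupling in 2.3 and 3.1 is a streamlined form of the "drunkard model" of [Sh 463, 3.10]. Comparing two consecutive initial segments of a homogeneous set comes from [Sh 463, 3.6]. Extending a local strategy across a shrinking buffer, as in 2.2, is a standard locality technique; see Gaifman [Gf] and especially Schwentick [Sc]. Step $(*)_1$ of 3.2 is the approximation step in the usual proof of the Hewitt–Savage law [HS], and we use it in the spirit of the martingale proof of the Choquet–Deny theorem [DSW].

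**Notation**

* $\mathbb N=\{0,1,\dots\}$. Intervals with integer endpoints are sets of integers, except for the unit interval $[0,1]$.
* An *ordered graph* is a model $(V,<,R)$ with $<$ a linear order and $R$ symmetric and irreflexive. Subsets of $\mathbb N$ carry their usual order.
* $H|n$ is the ordered graph induced on the first $n$ vertices of $H$.
* $A\equiv_d B$ means that $A$ and $B$ satisfy the same first order sentences of quantifier depth at most $d$.

## §1 The Very Weak Zero One Law

**1.1 Definition:** Fix a sequence $\langle p_i:i\ge1\rangle$ of reals in $[0,1]$. Let $M_n$ be the random ordered graph on $[0,n)$ in which each pair $x<y$ is an edge with probability $p_{y-x}$, independently of the other pairs. Put $a^n_\psi=\mathrm{Prob}(M_n\models\psi)$.

**1.2 Theorem** (Shelah)**:** If $\sum_i p_i<\infty$, then for every first order sentence $\psi$ in the vocabulary $\{<,R\}$,
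$$\lim_{n\to\infty}\big(a^{n+1}_\psi-a^n_\psi\big)=0 .$$

The proof uses only the following textbook results.

**1.3 Facts:**

1) (Ehrenfeucht–Fraïssé; see [L, Chapter 3].) For a finite relational vocabulary, $\equiv_d$ has finitely many classes, and $A\equiv_dB$ iff Duplicator has a winning strategy in the following game. In each of $d$ rounds Spoiler picks an element of either model and Duplicator answers in the other. She wins if the chosen pairs form a partial isomorphism.

2) (Ramsey [R].) For all $s,q$ there is $k$ such that, whenever the $s$-element subsets of a $k$-element set are coloured with $q$ colours, some $(s+1)$-element set has all its $s$-element subsets of one colour.

3) Every bounded sequence in a Hilbert space has a weakly convergent subsequence.

4) On a countable product of probability spaces, the functions depending on finitely many coordinates are dense in $L^1$.

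## §2 Model Theory: Deleting One Point

Nothing in this section is random.

**2.1 Definition:** 1) A *layered graph* is an ordered graph $A$ with a non-decreasing function $\lambda:A\to\mathbb Z$ such that $|\lambda(x)-\lambda(y)|\le1$ for every edge $\{x,y\}$. *Layer $i$* is the possibly empty set $\lambda^{-1}(i)$. The function $\lambda$ is not part of the vocabulary.

2) For integers $i<i'$, the *window* $A[i,i')$ is the ordered graph induced on the layers $i,\dots,i'-1$, expanded by unary predicates $P_j$ for $0\le j<i'-i$, where $P_j$ is layer $i+j$.

**2.2 Claim:** Let $r=2^{d+1}$, and let $A,B$ be layered graphs such that:

(a) removing layer $0$ from $A$ and from $B$ leaves the same layered graph;

(b) $A[-r,r)\equiv_d B[-r+1,r+1)$.

Then $A\equiv_dB$ as ordered graphs.

*Proof:* Duplicator runs an auxiliary game on the two windows in (b), using a winning strategy. She also keeps two integers $s<t$, initially $s=0$ and $t=r$. When Spoiler picks a vertex $x$ in either graph, she puts $\ell=(s+t)/2$ and acts as follows.

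* *Inner move:* $|\lambda(x)|\le\ell$. As $\ell<r$, the vertex $x$ lies in the window of its graph. She plays $x$ as Spoiler's next move in the auxiliary game, answers as her strategy there dictates, and replaces $s$ by $\ell$.
* *Outer move:* $|\lambda(x)|>\ell$. She answers with $x$ itself, which is possible by (a), and replaces $t$ by $\ell$.

During the play $s$ never decreases, $t$ never increases, and $t-s$ is halved in each round. So after $d$ rounds $t=s+2$. The auxiliary strategy respects the predicates $P_j$, so the layers of the two vertices of an inner pair differ by one. Hence, for the final value of $s$,
$$|\lambda(x)|\le s+1\ \text{ for all inner vertices }x,\qquad |\lambda(y)|\ge s+3\ \text{ for all outer vertices }y.$$

The inner pairs form a partial isomorphism by (b), and the outer pairs do so by (a). An inner vertex $x$ and an outer vertex $y$ of the same graph are at least two layers apart. So they are distinct and non-adjacent, and $x<y$ iff $\lambda(y)>0$. This holds in both graphs, so Duplicator wins. $\square_{2.2}$

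**2.3 Definition:** Let $\bar u=\langle u_{xy}:x<y\text{ in }\mathbb N\rangle$ be an array of reals in $[0,1]$.

1) For $V\subseteq\mathbb N$, let $G(V)$ be the ordered graph on $V$ in which $x<y$ are adjacent iff
$$u_{xy}<p_{|V\cap[x,y)|}.$$
Thus distances are measured inside $V$. For every *interval* $I$, the subgraph of $G(V)$ induced on $V\cap I$ is therefore $G(V\cap I)$.

2) For finite $Q\subseteq\mathbb N$, let $G_Q=G(\mathbb N\setminus Q)$.

3) A finite set $C\subseteq\mathbb N$ is *separating* (for $\bar u$) if $|C\cap[x,y]|\le1$ whenever $Q\subseteq C$ and $x<y$ are adjacent in $G_Q$.

**2.4 Main Lemma:** For every $d$ there is $k=k(d)$ such that, for every $\bar u$ and every separating set $C$ of size $k$, there are $Q,Q'\subseteq C$ with
$$G_Q|(n+1)\ \equiv_d\ G_{Q'}|n\qquad\text{for all }n>\max C .$$

*Proof:* Let $r=2^{d+1}$. For $b_0<\dots<b_{2r}$ in $C$, let $W(b_0,\dots,b_{2r})$ be the ordered graph
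$$G\big([b_0,b_{2r})\setminus\{b_0,\dots,b_{r-1}\}\big),$$
expanded by unary predicates $P_j$ for $0\le j<2r$, where $P_j$ marks the vertices in $[b_j,b_{j+1})$. Colour $\{b_0,\dots,b_{2r}\}$ by the $\equiv_d$-class of this model. The number of colours is bounded in terms of $d$ alone. So by Ramsey's theorem, for a suitable $k=k(d)$, there are $c_{-r}<\dots<c_{r+1}$ in $C$ such that
$$W(c_{-r},\dots,c_r)\equiv_dW(c_{-r+1},\dots,c_{r+1}).\tag{$*$}$$

Put $Q=\{c_{-r},\dots,c_{-1}\}$ and $Q'=Q\cup\{c_0\}$. Given $n>\max C$, let $N=n+1+r$ and
$$A=G([0,N)\setminus Q)=G_Q|(n+1),\qquad B=G([0,N)\setminus Q')=G_{Q'}|n .$$
In both graphs let $\lambda(x)=i$ for $x\in[c_i,c_{i+1})$, with $\lambda(x)=-r-1$ for $x<c_{-r}$ and $\lambda(x)=r+1$ for $x\ge c_{r+1}$. Since $C$ is separating, $A$ and $B$ are layered graphs. We check the hypotheses of 2.2.

*Clause (a).* The vertex sets differ only in $c_0$, which lies in layer $0$. Let $x<y$ be vertices outside layer $0$. If they lie on the same side of it, then $c_0\notin[x,y]$, so the same inequality decides their adjacency in $A$ and in $B$. If they lie on opposite sides, they are adjacent in neither graph.

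*Clause (b).* By 2.3(1), the windows $A[-r,r)$ and $B[-r+1,r+1)$ are exactly the two models in $(*)$.

Hence $A\equiv_dB$. $\square_{2.4}$

## §3 Proof of the Main Theorem

From now on $\sum_ip_i<\infty$, and the $u_{xy}$ are independent and uniform in $[0,1]$. Probabilities and expectations refer to $\bar u$.

Let $\Omega$ be the set of graphs on $\mathbb N$, with the product measure $\mu$ under which $x<y$ are adjacent with probability $p_{y-x}$. We regard each $G_Q$ as a member of $\Omega$ by numbering its vertices in increasing order, and we write $G=G_\emptyset$.

**3.1 Observation:**

1) For each fixed finite $Q$, the graph $G_Q$ has distribution $\mu$.

2) If $Q\subseteq[m,\infty)$, then $G_Q|m=G|m$.

3) For all $k,m\ge1$ and $\varepsilon>0$ there is a (non-random) set $C\subseteq[m,\infty)$ of size $k$ which is separating with probability at least $1-\varepsilon$.

*Proof:* Parts 1) and 2) are immediate from 2.3(1).

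3) Since $\sum_ip_i<\infty$, we can choose $m=m_1<\dots<m_k$ successively so that
$$(m_j+1)\sum_{i\ge m_{j+1}-m_j}p_i\ \le\ \frac{\varepsilon}{k2^k}\qquad(1\le j<k).$$
Let $C=\{m_1,\dots,m_k\}$. If $C$ is not separating, then for some $Q\subseteq C$ and some $j<k$ the graph $G(\mathbb N\setminus Q)$ has an edge $\{x,y\}$ with $x\le m_j$ and $y\ge m_{j+1}$.

Fix $Q$ and $j$. There are at most $m_j+1$ choices of $x$. For each of them, the distances $|[x,y)\setminus Q|$ to the possible vertices $y$ are distinct and at least $m_{j+1}-m_j$. So the left side of the display bounds the probability of such an edge. Now sum over $Q$ and $j$. $\square_{3.1}$

**3.2 Proof of 1.2:** Let $d$ be the quantifier depth of $\psi$, and let $k=k(d)$ be as in 2.4. Define $f_n:\Omega\to\{0,1\}$ by $f_n(H)=1$ iff $H|n\models\psi$, so that $a^n_\psi=\int f_n\,d\mu$.

Suppose that $|a^{n+1}_\psi-a^n_\psi|\ge\delta>0$ for all $n$ in an infinite set $S$. Applying 1.3(3) twice, we may shrink $S$ so that
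$$f_n\to f\quad\text{and}\quad f_{n+1}\to g\qquad\text{weakly in }L^2(\mu),\text{ as }n\to\infty\text{ in }S.$$
Then $0\le f,g\le1$ almost everywhere, and $|\int(g-f)\,d\mu|\ge\delta$. We reach a contradiction by proving that $f=g$ almost everywhere.

Let $\varepsilon>0$. By 1.3(4) there are $m\geq 1$ and functions $f^*(H),g^*(H)$, depending only on $H|m$, such that $\|f-f^*\|_1\le\varepsilon$ and $\|g-g^*\|_1\le\varepsilon$. Choose $C$ by 3.1(3) for these $k,m,\varepsilon$.

$(*)_1$ For every $Q\subseteq C$,
$$\mathbb E\,|f(G_Q)-f(G)|\le2\varepsilon\quad\text{and}\quad\mathbb E\,|g(G_Q)-g(G)|\le2\varepsilon .$$

[Why? By 3.1(2), $f^*(G_Q)=f^*(G)$. By 3.1(1), both $\mathbb E|f(G_Q)-f^*(G_Q)|$ and $\mathbb E|f(G)-f^*(G)|$ equal $\|f-f^*\|_1$. The same applies to $g$.]

For $Q,Q'\subseteq C$, let $\mathcal E_{Q,Q'}$ be the event that $f_{n+1}(G_Q)=f_n(G_{Q'})$ for all $n>\max C$.

$(*)_2$ Almost surely on $\mathcal E_{Q,Q'}$ we have $g(G_Q)=f(G_{Q'})$.

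[Why? By 3.1(1), the maps $h\mapsto h(G_Q)$ and $h\mapsto h(G_{Q'})$ are linear isometries from $L^2(\mu)$ into $L^2(\mathrm{Prob})$, so they preserve weak convergence. Hence $D_n=f_{n+1}(G_Q)-f_n(G_{Q'})$ tends weakly along $S$ to $D=g(G_Q)-f(G_{Q'})$. Let $\chi$ be the indicator of $\mathcal E_{Q,Q'}$. Then $\chi D_n=0$ for $n>\max C$, so $\mathbb E[\chi D^2]=\lim_{n\in S}\mathbb E[\chi D\,D_n]=0$.]

By 2.4, whenever $C$ is separating, at least one of the finitely many events $\mathcal E_{Q,Q'}$ occurs. So by $(*)_2$ and the triangle inequality, almost surely on the event that $C$ is separating,
$$|g(G)-f(G)|\le\sum_{Q\subseteq C}\Big(|g(G_Q)-g(G)|+|f(G_Q)-f(G)|\Big).$$
The complementary event has probability at most $\varepsilon$, and on it the left side is at most $1$. Taking expectations and using $(*)_1$, we get
$$\|g-f\|_1\le\varepsilon+2^k\cdot4\varepsilon .$$
Since $k$ depends only on $d$ and $\varepsilon$ is arbitrary, $f=g$ almost everywhere. This is the required contradiction. $\square_{1.2}$

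**3.2A Remark:** The proof that $f=g$ made no use of $\delta$, so it applies to any subsequence along which both weak limits exist. Hence $f_{n+1}-f_n\to0$ weakly in $L^2(\mu)$. In particular, 1.2 remains true if the infinite random graph is first conditioned on any event of positive measure. The argument does not give a rate of convergence, and the theorem of [Sh 463] asserts none.
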